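\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\textbf{HOW FAR DO UNCERTAINTY RELATIONS DETERMINE THE QUANTUM STATE?}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $k$ and $M$, a Hermitian operator of unit trace is constructed which
has an eigenvalue below $-M$, although its distributions of any $k$ quadratures
are exactly those of a quantum state. Hence no uncertainty relation for these
distributions, whatever its form, bounds the negative eigenvalues. In contrast,
the Schr\"odinger--Robertson relation for arbitrary functions of $k\ge2$
quadratures of one mode forces all eigenvalues to be at least $-1/(k-1)$. This
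bound is asymptotically sharp and extends to any number of modes. Its use in
the separability criterion is discussed.
\end{abstract}

\section{Introduction}

Every density operator obeys the uncertainty relation of Schr\"odinger and
Robertson for position and momentum. The converse fails. Man'ko, Man'ko, Marmo,
Sudarshan and Zaccaria \cite{MMMSZ} showed this by scaling the Wigner function
of the first excited oscillator state. An earlier example is due to Narcowich
and O'Connell \cite{NOC}, and the subject was taken up in \cite{dGL}.

Many further relations are known. They concern entropies \cite{BBM,HC},
characteristic functions \cite{RTW}, three quadratures \cite{KW} and higher
moments \cite{IMS}. The use of uncertainty relations to test whether a tomogram
is quantum is discussed in \cite{Ibort}. Positivity does follow if the relation
is imposed on all pairs of observables, as shown by Nha and Zubairy \cite{NZ},
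who construct suitable observables for each nonpositive matrix. Positivity is
also equivalent to infinite hierarchies of inequalities: those of Kastler,
Loupias and Miracle-Sole (KLM) \cite{KLM}, their countable version \cite{CGN},
where approximate positivity is also studied, and inequalities for traces of
powers \cite{Homa}.

This leaves the following question. Suppose that an operator passes \emph{all}
uncertainty relations which involve at most $k$ quadratures at a time. Is it at
least nearly positive?

Our first aim is to show that the answer is negative for relations between the
distributions of the quadratures. One operator can satisfy all of them, along
with the moment relations of all orders and any fixed level of the KLM
hierarchy, and still have an arbitrarily large negative eigenvalue. By
comparison, the examples of \cite{MMMSZ,NOC} were built to pass one inequality
for second moments.

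Our second aim is to show that the answer becomes positive once the covariances
and commutators of functions of the quadratures are taken into account. The
lowest possible eigenvalue is then $-1/k+O(k^{-2})$, with no assumption on
energy or rank. To our knowledge, both results are new.

Section 2 formulates the two classes of relations and the theorems. Section 3
shows how one small positive operator can compensate a whole family of
nonpositive ones. The example is constructed in Section 4, and the eigenvalue
bound and its sharpness are proved in Section 5. Section 6 concerns
separability, and Section 7 contains the conclusions.

\section{Uncertainty relations for $k$ quadratures}

Let $\hbar=1$ and $R=(q_1,\dots,q_N,p_1,\dots,p_N)$. A quadrature is an
operator $\xi\cdot R$ with $\xi\in\R^{2N}$. The characteristic function of a
trace-class operator is $\chi_A(\xi)=\Tr Ae^{i\xi\cdot R}$. Its restriction to
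the line $\R\xi$ is the Fourier transform of the distribution of $\xi\cdot R$.
The displacements satisfy $D(z)^\dagger RD(z)=R+z$, and
$|z\rangle=D(z)|0\rangle$ are the coherent states. We use the standard formulas
\begin{gather}
\Tr AB=(2\pi)^{-N}\int\chi_A(\xi)\chi_B(-\xi)\,d\xi,\label{pars}\\
(2\pi)^{-N}\int|\langle u|D(\beta)^\dagger|\varphi\rangle|^2d\beta
=\|u\|^2\|\varphi\|^2.\label{res}
\end{gather}

Let $\cS$ be the space of Hermitian operators with a Schwartz characteristic
function, and $\cS_+$ the set of its nonnegative elements. Every Schwartz
function with $f(-\xi)=\overline{f(\xi)}$ is the characteristic function of an
element of $\cS$. A family is bounded in $\cS$ exactly when its matrix elements
in the Fock basis decay uniformly faster than any power (see \cite{KKW} for
this class of operators). As in \cite{MMMSZ}, a Hermitian trace-class operator
$\rho$ with $\Tr\rho=1$ is called a pseudodensity operator.

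We call $\rho$ \emph{$k$-compatible} if, for any $k$ quadratures, there is a
density operator $\sigma$ with the same $k$ distributions as $\rho$. The state
$\sigma$ may depend on the chosen quadratures. Such a $\rho$ satisfies every
relation among $k$ quadrature distributions that is valid in quantum mechanics,
whether it is expressed through variances, entropies or anything else.

\begin{theorem}\label{T1}
For every $k\ge1$ and $M>0$ there is a one-mode pseudodensity operator
$\rho\in\cS$ such that

(i) $\rho$ is $k$-compatible;

(ii) $\Tr\rho F=\Tr\tau F$ for one density operator $\tau\in\cS$ and all
polynomials $F$ in $q,p$;

(iii) $\rho$ has an eigenvalue below $-M$.
\end{theorem}

The tensor product with vacuum states gives the same statement for any $N$.
The KLM condition of order $m$ requires $\Tr\rho F^\dagger F\ge0$ for all
combinations $F$ of $m$ displacements. It involves $\chi_\rho$ on at most
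$m(m-1)/2$ lines, so it follows from (i) if $m(m-1)/2\le k$. The KLM conditions
of all orders imply $\rho\ge0$ \cite{KLM,CGN}. Therefore no nonpositive
$\rho\in\cS$ can be $k$-compatible for all $k$ at once.

We turn to the second class of relations. A \emph{setting} is a set of $N$
linearly independent commuting quadratures. For one mode it is just a
quadrature. Take any $k$ settings and finitely many observables $A_\alpha$,
each a bounded real Borel function of one of these settings. With
$\langle A\rangle=\Tr\rho A$, their Schr\"odinger--Robertson relation is the
matrix inequality
\begin{equation}\label{SR}
\Big(\tfrac12\langle\{A_\alpha,A_\beta\}\rangle
-\langle A_\alpha\rangle\langle A_\beta\rangle
+\tfrac12\langle[A_\alpha,A_\beta]\rangle\Big)_{\alpha,\beta}\ge0 .
\end{equation}
If all these inequalities hold, we say that $\rho$ obeys the \emph{relation of
order $k$}. Constants are functions of any setting, so this is equivalent to
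\begin{equation}\label{Rk}
\Tr\rho F^\dagger F\ge0,\qquad F=f_1(X_1)+\dots+f_k(X_k),
\end{equation}
for all settings $X_j$ and all bounded complex Borel functions $f_j$.

\begin{theorem}\label{T2}
Let $k\ge2$. Let $\lambda(k,N)$ be the infimum of the eigenvalues of all
$N$-mode pseudodensity operators which obey the relation of order $k$. Then
\begin{equation}\label{two}
-\frac1{k-1}\le\lambda(k,N)\le-\frac1{k+2N-1}.
\end{equation}
The second inequality remains true if only finite-rank operators in $\cS$ are
admitted.
\end{theorem}

\section{Scaled vacuum and compensation of nonpositive operators}

In Sections 3 and 4 we take $N=1$. For a Schwartz function $f$ and a family
$\cF$ of such functions, put
\[
P_f(z)=\int(1+|\xi|^2)^2f(\xi)e^{-i\xi\cdot z}\frac{d\xi}{(2\pi)^2},
\qquad
\|\cF\|=\int\sup_{f\in\cF}|P_f(z)|\,dz .
\]
This quantity is subadditive under sums and unions of families. The next proof
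adapts the device of Cordes and Kato \cite{Kato}, which writes an operator as
a superposition of displaced copies of one trace-class operator.

\begin{lemma}\label{L1}
Let $\{Y\}$ be a bounded family in $\cS$ and let $\cF=\{\chi_Y\}$. There is
$T\in\cS_+$ such that $Y+T\ge0$ for all $Y$ and $\Tr T\le2\|\cF\|+1$.
\end{lemma}

\begin{proof}
The scaled vacuum $B_t$, with characteristic function $e^{-t|\xi|^2}$, is
diagonal in the Fock basis. Its eigenvalues are
$\frac2{4t+1}\big(\frac{4t-1}{4t+1}\big)^j$, so its trace norm is
$\max(1,1/(4t))$. Hence $B=\int_0^\infty te^{-t}B_t\,dt$ has trace norm at most
$5/4$, and $\chi_B=(1+|\xi|^2)^{-2}$. Comparing characteristic functions gives
\[
Y=\int P_{\chi_Y}(z)\,D(z)BD(z)^\dagger dz .
\]
Thus $Y\ge-T_0$, where $T_0=\int\sup_f|P_f(z)|\,D(z)|B|D(z)^\dagger dz$ has
trace at most $2\|\cF\|$.

Let $\Pi$ project on the first $d$ Fock states, and let $y_{ij}$ be the matrix
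elements of $Y-\Pi Y\Pi$. Let $T_1$ be diagonal with entries
$\sup_Y\sum_j|y_{ij}|$. Diagonal dominance gives $Y-\Pi Y\Pi+T_1\ge0$. By the
uniform decay of the matrix elements, $T_1\in\cS_+$, and $\Tr T_1\le1$ for large
$d$. Take $T=\Pi T_0\Pi+T_1$.
\end{proof}

We need three cases in which $\|\cF\|$ is small. Write
$e_\theta=(\cos\theta,\sin\theta)$, $\xi=|\xi|e_\theta$ and $t=\log|\xi|^2$.
Directions of lines, and the distances $|\theta-\theta'|$ between them, are
taken modulo $\pi$. Fix a smooth function $\kappa$ equal to $1$ on $[0,1/2]$
and to $0$ on $[1,\infty)$. Define radial and angular cutoffs by
\[
\kappa_\varepsilon(\xi)=\kappa(|\xi|/\varepsilon),\qquad
\omega_{\theta',\eta}(\xi)=\kappa(|\theta-\theta'|/\eta),
\qquad 0<\varepsilon,\eta\le1 .
\]

\begin{lemma}\label{L2}
(a) One has $\|\{\kappa_\varepsilon\}\|\le C_0$ with an absolute constant
$C_0$. If $\cF$ is bounded in the Schwartz space and $f(0)=0$ for all
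$f\in\cF$, then $\|\kappa_\varepsilon\cF\|=O(\varepsilon)$.

(b) Suppose each $f\in\cF$ vanishes near the origin and
$|\partial_t^a\partial_\theta^{a'}f|\le\mu(t)$ for $a+a'\le4$. Then
$\|\cF\|\le C[\mu]$ with an absolute constant $C$, where
\[
[\mu]=\sum_{i\in\mathbb Z}\ \sup_{|t-i|\le1}(1+e^t)^2\mu(t).
\]

(c) Suppose $\cF$ is bounded in the Schwartz space and its members vanish on a
common neighbourhood of the origin. Suppose each $f$ vanishes, together with
its gradient, on a line $\R e_{\theta_f}$. Then
$\|\{\omega_{\theta_f,\eta}f\}\|=O(\eta)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
For an invertible matrix $A$, put $f^A(y)=(1+|Ay|^2)^2f(Ay)$. A change of
variables common to the whole family preserves the integral of the supremum of
the Fourier transforms. Since $(1+|z|^2)^{-2}$ is integrable, it follows that
\begin{equation}\label{basic}
\|\cF\|\le C\sup_{f\in\cF}\int|(1-\Delta)^2f^A(y)|\,dy .
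\end{equation}
For (a), take $A=\varepsilon I$ and note that $f(\varepsilon y)$ and its
derivatives are $O(\varepsilon)$ on $|y|\le1$. For (b), use a partition of
unity formed by the integer translates of a smooth function of $t$ supported in
$[-1,1]$. Apply (\ref{basic}) to the $i$th piece with $A=e^{i/2}I$.

For (c), split the family into $O(1/\eta)$ groups, in each of which
$|\theta_f-\theta_0|\le\eta$ for some $\theta_0$. For one group take
$Ay=y_1e_{\theta_0}+\eta y_2e_{\theta_0+\pi/2}$. On the support of
$\omega_{\theta_f,\eta}f$ we have $|y_2|\le3|y_1|$ and $|y_1|\ge c>0$. There
the cutoff has uniformly bounded $y$-derivatives, because
$(\theta-\theta_0)/\eta=\eta^{-1}\arctan(\eta y_2/y_1)$. By Taylor's formula,
$f=\ell^2\tilde f$ with $\ell=\xi\cdot e_{\theta_f+\pi/2}$ and with $\tilde f$
in a bounded Schwartz family. Also $\ell(Ay)/\eta$ is a linear form in $y$ with
bounded coefficients. So (\ref{basic}) gives $O(\eta^2)$ for each group, and
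the sum over the groups is $O(\eta)$.
\end{proof}

\section{Nonpositive operator with quantum distributions of any $k$ quadratures}

We first construct a traceless operator $Z$ with a very negative expectation
value. We then add a positive operator which makes it $k$-compatible. The trace
of the added operator will be bounded in terms of $k$ alone.

Let $\Phi$ be a real function, smooth away from the origin, with
$\Phi(r\xi)=r\Phi(\xi)$ for all real $r$. For $h>0$ and $0<\varepsilon_0\le1$,
define $Z\in\cS$ by
\begin{equation}\label{Z}
\chi_0(\xi)=e^{i\Phi(\xi)-h|\xi|^2},\qquad
\chi_Z=(1-\kappa_{\varepsilon_0})\chi_0 .
\end{equation}
The function $\chi_0$ gives each quadrature $e_\theta\cdot R$ a narrow Gaussian
distribution around a freely chosen value $\Phi(e_\theta)$. We place these
values on interference fringes of a superposition of many coherent states.

\begin{lemma}\label{L3}
For every $M'>0$ there are $\Phi,h,\varepsilon_0$ and a unit vector $\psi$ such
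that $\langle\psi|Z|\psi\rangle<-M'$ and
\begin{equation}\label{low}
\|\{(\kappa_\varepsilon-\kappa_{\varepsilon_0})(\chi_0-1)\}\|\le1
\quad\text{for each }\varepsilon\le\varepsilon_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose points $y_1,\dots,y_n$ whose $n(n-1)/2$ connecting lines have distinct
directions. Put $z_a=sy_a$ and $\Psi=\sum_a|z_a\rangle$. Then $\|\Psi\|^2\to n$
as $s\to\infty$. By (\ref{pars}) and dominated convergence,
\begin{equation}\label{limit}
\lim_{h\to0}\lim_{\varepsilon_0\to0}\langle\Psi|Z|\Psi\rangle
=\int_0^\pi K(\Phi(e_\theta),\theta)\,d\theta,
\end{equation}
where
\[
K(x,\theta)=\frac1{2\pi}\int_\R|r|\,e^{irx}
\langle\Psi|e^{-ire_\theta\cdot R}|\Psi\rangle\,dr .
\]
The real function $K$ is bounded and continuous, is Lipschitz in $\theta$
uniformly in $x$, and tends to zero as $|x|\to\infty$. In particular,
$\inf_xK(x,\theta)\le0$ for every $\theta$.

The matrix elements entering $K$ are
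\[
\langle z_b|e^{-i\xi\cdot R}|z_a\rangle
=\exp\Big(i\varphi_{ab}-\tfrac i2\,\xi\cdot(z_a+z_b)
-\tfrac14|\xi-\xi_{ab}|^2\Big).
\]
Here $\varphi_{ab}=-\varphi_{ba}$ is real and $\xi_{ab}$ is $z_a-z_b$ rotated
by a right angle. Fix $a\ne b$, put $d=|\xi_{ab}|$, and let $\theta$ lie within
$1/d$ of the direction of $\xi_{ab}$. The components of $\xi_{ab}$ along and
across $e_\theta$ satisfy $|d_\parallel|=d+o(1)$ and $|d_\perp|\le1$. In the
terms $(a,b)$ and $(b,a)$ we may replace $|r|$ by $d$ with error $O(1)$. All
other terms are $O(1)$ as $s\to\infty$, because the directions are distinct.
Gaussian integration gives, uniformly in $x$,
\[
K(x,\theta)=\frac{2d}{\sqrt\pi}\,e^{-d_\perp^2/4-(x-x_0)^2}
\cos\big(d_\parallel(x-x_0)+\varphi_{ab}\big)+O(1),
\]
with $x_0=e_\theta\cdot(z_a+z_b)/2$. The cosine equals $-1$ at some point with
$|x-x_0|\le\pi/|d_\parallel|$, and $2e^{-1/4}/\sqrt\pi>1/2$. So for large $s$
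we have $\inf_xK\le-d/2$ on an arc of length $2/d$. The arcs of different pairs
are disjoint, whence
\[
\int_0^\pi\inf_xK(x,\theta)\,d\theta\le-\frac{n(n-1)}2 .
\]

The left side is approached by $\int_0^\pi K(x(\theta),\theta)\,d\theta$ with
step functions $x(\theta)$. By dominated convergence it is also approached with
smooth functions of compact support in $(0,\pi)$. Each of these defines an
admissible $\Phi$ by $\Phi(re_\theta)=rx(\theta)$. We take $n$ and then $s$
large, put $\psi=\Psi/\|\Psi\|$, and choose $\Phi$ and $h$ so that
(\ref{limit}) yields $\langle\psi|Z|\psi\rangle<-M'$ for all small
$\varepsilon_0$.

Finally, Lemma \ref{L2}(b) applies to the function in (\ref{low}), with
$\mu(t)=Ce^{t/2}$ for $e^{t/2}\le\varepsilon_0$ and $\mu(t)=0$ otherwise. It
gives the bound $O(\varepsilon_0)$, uniformly in $\varepsilon$.
\end{proof}

From now on $Z$ is fixed. Near one direction, a squeezed state imitates
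$\chi_0$, but it adds large noise in the other directions. We hide this noise
in a mixture of thermal states whose temperatures are spread over many scales.
A set of directions is called $\delta$-separated if all its mutual distances
are at least $\delta$.

\begin{lemma}\label{L4}
For every $\delta\in(0,1]$ there are $\eta\in(0,\delta/8]$ and $T\in\cS_+$,
with
\[
0<\Tr T\le2k+2C_0+8,
\]
which have the following property. For each $\delta$-separated set
$S=\{\theta_1,\dots,\theta_m\}$ with $1\le m\le k$, some $\sigma\in\cS_+$
satisfies $\chi_\sigma=\chi_{Z+T}$ on all lines whose direction is within
$\eta$ of $S$.
\end{lemma}

\begin{proof}
For each $m$ the admissible sets $S$ form a compact family. The constants below
may depend on $k,\delta,\Phi,h$, but not on $S$.

\emph{Step 1: auxiliary quadratic forms.}
Put $\ell_j=\xi\cdot e_{\theta_j+\pi/2}$ and $L_j=\prod_{i\ne j}\ell_i$. Since
$L_j(e_{\theta_j})\ne0$, there is a unique linear form $a_j$ with
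$(a_jL_j^2)(e_\theta)=1+O((\theta-\theta_j)^2)$. The homogeneous polynomial
\[
V=\sum_{j=1}^ma_j^2L_j^2+\prod_{j=1}^m\ell_j^2
\]
has degree $2m$ and is strictly positive away from the origin. All its terms
except $a_j^2L_j^2$ contain the factor $\ell_j^2$. Therefore
\begin{equation}\label{U}
U_j(\theta):=\log\,(L_j^2V)(e_\theta)=O((\theta-\theta_j)^2).
\end{equation}
Pairing the conjugate roots of $V(x,1)$, we write $V=v_1\cdots v_m$, where
\[
v_j(\xi)=V(1,0)^{1/m}|\xi_1-\nu_j\xi_2|^2,\qquad \operatorname{Im}\nu_j>0 .
\]
As $S$ varies, the roots $\nu_j$ stay in a compact subset of the upper
half-plane. Hence $c|\xi|^2\le v_j(\xi)\le C|\xi|^2$ with $c>0$.

\emph{Step 2: a mixture of Gaussian states.}
Fix a smooth probability density $w$ supported in $[1,2]$. For large $b$ put
\[
w_b(u)=\frac{w(u/b)}b,\qquad G(y)=\int w_b(u)\exp(-e^uy)\,du,\qquad
g(t)=G(e^t).
\]
For a positive definite quadratic form $v$, the function
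$e^{iz\cdot\xi-v(\xi)}$ is the characteristic function of a state when
$\det v\ge1/16$. Also $\det(h|\xi|^2+e^u\ell_j^2)=h(h+e^u)$. So for large $b$
the function $G(|\xi|^2)$ is the characteristic function of a state
$\Gamma\in\cS_+$, and
\[
\chi_S=\sum_{j=1}^me^{iz_j\cdot\xi-h|\xi|^2}G(\ell_j^2)+\sum_{j=1}^mG(v_j),
\qquad z_j=\nabla\Phi(e_{\theta_j}),
\]
is that of an operator $\sigma_S\in\cS_+$. Put
$\zeta_S=(2m-1)G(|\xi|^2)-\chi_S$, so that $\zeta_S(0)=-1$. The operator
$Z+(2m-1)\Gamma-\sigma_S$ has the characteristic function
\begin{align}
\chi_Z+\zeta_S={}&(1-\kappa_\varepsilon)(\chi_0+\zeta_S)
+\kappa_\varepsilon(1+\zeta_S)\notag\\
&+(\kappa_\varepsilon-\kappa_{\varepsilon_0})(\chi_0-1)
-\kappa_{\varepsilon_0},\label{split}
\end{align}
where $\varepsilon\le\varepsilon_0$ is arbitrary.

\emph{Step 3: the difference near the chosen lines.}
Consider the sector $|\theta-\theta_j|\le\delta/2$. The $2m-1$ forms
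$\ell_i^2$ $(i\ne j)$ and $v_1,\dots,v_m$ can be written there as
$e^{t+u_\alpha(\theta)}$. The functions $u_\alpha$ and their derivatives are
bounded, and $\sum_\alpha u_\alpha=U_j$. In this sector
$\chi_0+\zeta_S=Q_j-E_j$, where
\begin{align*}
Q_j&=\chi_0-e^{iz_j\cdot\xi-h|\xi|^2}G(\ell_j^2)-U_j(\theta)g'(t),\\
E_j&=\sum_\alpha\big[g(t+u_\alpha)-g(t)-u_\alpha g'(t)\big]
+\sum_{i\ne j}\big(e^{iz_i\cdot\xi-h|\xi|^2}-1\big)G(\ell_i^2).
\end{align*}
Away from the origin, $Q_j$ vanishes together with its gradient on the line
$\R e_{\theta_j}$. Indeed, $\Phi(\xi)-z_j\cdot\xi$ does so by homogeneity,
$G(\ell_j^2)-1$ does so because $G(0)=1$, and $U_j$ does so by (\ref{U}).

To estimate $E_j$, let $\gamma(x)=\exp(-e^x)$. For $a\ge2$, integration by parts
gives
\[
g^{(a)}(t)=-\int w_b'(u)\,\gamma^{(a-1)}(u+t)\,du .
\]
The square bracket in $E_j$ equals
$u_\alpha^2\int_0^1(1-x)g''(t+xu_\alpha)\,dx$. Thus the two sums in $E_j$, and
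their $(t,\theta)$-derivatives of order at most four, are bounded respectively
by
\[
\mu_1(t)=C\int|w_b'(u)|\,e^{u+t}\exp(-ce^{u+t})\,du,\qquad
\mu_2(t)=Ce^{t/2}\exp(-ce^{b+t}),
\]
with constants independent of $b$. Since $u\ge0$ on the support of $w_b$,
\begin{equation}\label{mu}
[\mu_1]\le C\int|w_b'(u)|\,du=O(1/b),\qquad[\mu_2]=O(e^{-b/2}).
\end{equation}

\emph{Step 4: compensation.}
For $\eta\le\delta/8$ define
\begin{align*}
f_S={}&-(1-\kappa_\varepsilon)\sum_j\omega_{\theta_j,\delta/2}E_j
+\kappa_\varepsilon(1+\zeta_S)
+(1-\kappa_\varepsilon)\sum_j\omega_{\theta_j,2\eta}Q_j\\
&+(\kappa_\varepsilon-\kappa_{\varepsilon_0})(\chi_0-1)-\kappa_{\varepsilon_0}.
\end{align*}
By (\ref{split}), $f_S=\chi_Z+\zeta_S$ on the lines within $\eta$ of $S$. For
fixed $b,\varepsilon,\eta$, the $f_S$ are the characteristic functions of a
bounded family $\{Y_S\}$ in $\cS$.

We regard each of the five terms of $f_S$ as a family indexed by $S$, and choose
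the parameters in the following order.
\begin{enumerate}
\item By (\ref{mu}) and Lemma \ref{L2}(b), the first term has $\|\cdot\|\le1$
for large $b$. This holds uniformly in $\varepsilon$, since the $t$-derivatives
of $\kappa_\varepsilon$ are uniformly bounded. Fix such a $b$.
\item By Lemma \ref{L2}(a), the second term has $\|\cdot\|\le1$ for small
$\varepsilon$. Fix such an $\varepsilon$.
\item Apply Lemma \ref{L2}(c) to the functions
$(1-\kappa_\varepsilon)\omega_{\theta_j,\delta/2}Q_j$. It shows that the third
term has $\|\cdot\|\le1$ for small $\eta$.
\end{enumerate}
The last two terms are covered by (\ref{low}) and Lemma \ref{L2}(a). Hence
$\|\{f_S\}\|\le4+C_0$. Lemma \ref{L1} gives $T'\in\cS_+$ with $Y_S+T'\ge0$ for
all $S$ and $\Tr T'\le2C_0+9$. The operators
\[
T=T'+(2k-1)\Gamma,\qquad\sigma=\sigma_S+(Y_S+T')+2(k-m)\Gamma
\]
have the required properties.
\end{proof}

It remains to treat directions which lie close together.

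\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{L3} with $M'=(M+1)k(2k+2C_0+8)$. Start with $\delta_1=1$. For
$l=1,\dots,k$, let $T_l$ and $\delta_{l+1}$ be the operator $T$ and the number
$\eta$ which Lemma \ref{L4} gives for $\delta=\delta_l$. Put
\[
T=T_1+\dots+T_k,\qquad\rho=\frac{Z+T}{\Tr T},\qquad\tau=\frac T{\Tr T}.
\]
Since $\chi_Z$ vanishes near the origin, the trace and all moments of $Z$ are
zero. This familiar source of indeterminacy in moment problems gives
$\Tr\rho=1$ and (ii). Next,
\[
\langle\psi|\rho|\psi\rangle<-\frac{M'}{\Tr T}+1\le-M,
\]
which gives (iii).

Let $\Theta$ be a nonempty set of at most $k$ directions. Choose nested subsets
$S_1\subseteq\dots\subseteq S_{k+1}$ of $\Theta$, with $S_l$ a maximal
$\delta_l$-separated subset. Their sizes lie between $1$ and $k$, so
$S_l=S_{l+1}$ for some $l\le k$. By maximality, every direction in $\Theta$ is
then within $\delta_{l+1}$ of $S_l$. Lemma \ref{L4} gives $\sigma\ge0$ with
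$\chi_\sigma=\chi_{Z+T_l}$ on all the lines of $\Theta$. The nonnegative
operator $(\sigma+T-T_l)/\Tr T$ has the same characteristic function as $\rho$
on these lines. In particular it has unit trace, and (i) follows.
\end{proof}

\section{Schr\"odinger--Robertson relation and the lowest eigenvalue}

In this section $N$ is arbitrary. Our guide is a known fact about $n\times n$
matrices of unit trace whose principal $k\times k$ submatrices are nonnegative.
Their lowest possible eigenvalue is $-(n-k)/(n(k-1))$, attained by a multiple
of $kI$ minus the matrix of ones; see Blekherman, Dey, Shu and Sun \cite{BDSS}.
We show that $k$ settings can test such submatrices. We then show that, on
suitable coherent states, they can test little more.

\subsection*{The lower bound}

Let $\rho$ obey (\ref{Rk}). We first prove that
\begin{equation}\label{shift}
\Tr\rho F^\dagger F\ge0\qquad\text{for}\qquad
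F=\sum_{j=1}^ke^{ia_j\cdot p}f_j(q),\quad a_j\in\R^N,
\end{equation}
with bounded Borel functions $f_j$. Fix a unit vector $v$ and real symmetric
matrices $A_j$ with $A_jv=a_j$. For $t>0$,
\[
X_j=q+t^{-1}A_jp=e^{ip\cdot A_jp/2t}\,q\,e^{-ip\cdot A_jp/2t}
\]
is a setting, and $f_j(X_j)\to f_j(q)$ strongly as $t\to\infty$. Up to a scalar
phase, $e^{itv\cdot X_j}$ equals $e^{itv\cdot q}e^{ia_j\cdot p}$. Hence
\[
F_t=e^{itv\cdot q}\sum_je^{ia_j\cdot p}f_j(X_j)
\]
has the form (\ref{Rk}). The common unitary factor cancels in
$F_t^\dagger F_t$, which therefore converges boundedly and weakly to
$F^\dagger F$. This proves (\ref{shift}).

For $h>0$ and $a\in\mathbb Z^N$, let $I_a=h(a+[0,1)^N)$. The operator
$V_a=e^{iha\cdot p}\mathbf 1_{I_a}(q)$ carries the cube $I_a$ to $I_0$. Let
$(c_a)$ be a finitely supported sequence with $\sum|c_a|^2=1$, and put
$V=\sum c_aV_a$. Then $VV^\dagger=\mathbf 1_{I_0}(q)$, so $\|V\|=1$.

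Draw $a_1,\dots,a_k$ independently with probabilities $|c_a|^2$ and apply
(\ref{shift}) to $F=\sum_jV_{a_j}/\overline{c_{a_j}}$. Averaging gives
\[
k\Tr\rho\,\mathbf 1_I(q)+k(k-1)\Tr\rho V^\dagger V\ge0,\qquad
I=\bigcup_{c_a\ne0}I_a .
\]
Condition (\ref{Rk}) for the indicator of the complement of $I$ shows that the
first trace is at most $1$. Consequently $\Tr\rho V^\dagger V\ge-1/(k-1)$.

Now let $\psi$ be a continuous unit vector with compact support. Take $c_a$
proportional to $\overline{\psi(ha)}$ and let $h\to0$. Convergence of Riemann
sums gives $\|V\varphi\|^2\to|\langle\psi|\varphi\rangle|^2$ for continuous
compactly supported $\varphi$. Since $\|V\|=1$, this extends to all $\varphi$.
Summing over the eigenvectors of $\rho$, we obtain
$\langle\psi|\rho|\psi\rangle\ge-1/(k-1)$. Such $\psi$ are dense, so the first
inequality in (\ref{two}) holds.

\subsection*{Sharpness}

The quadratures of a setting span a space $\{\xi\cdot R:\xi\in\Lambda\}$, where
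$\Lambda$ is a Lagrangian subspace for the symplectic form $\Omega$. Its
Euclidean orthogonal complement $\Lambda^\perp$ is also Lagrangian. Let $P$
project on the states with at most $k$ photons, and put
$P_z=D(z)PD(z)^\dagger$. The next lemma says that $F$ moves a coherent state
essentially along $k$ planes. It holds uniformly, even for nearly coincident
settings.

\begin{lemma}\label{L5}
Let $F$ be as in (\ref{Rk}), with subspaces $\Lambda_1,\dots,\Lambda_k$. For
$W\ge1$, let $\mathcal U_z$ be the set of points within distance $W$ of
$\bigcup_j(z+\Lambda_j^\perp)$. Then
\[
(2\pi)^{-N}\int_{\beta\notin\mathcal U_z}|\langle\beta|F|z\rangle|^2d\beta
\le\frac{C(k,N)}{W^2}\,\Tr P_zF^\dagger F .
\]
\end{lemma}

\begin{proof}
For $\beta\notin\mathcal U_z$, choose unit vectors $\xi_j\in\Lambda_j$ with
$d_j=\xi_j\cdot(\beta-z)\ge W$. Let $\partial_jA=[\xi_j\cdot R,A]$, understood
as a form on Schwartz vectors. The maps $\partial_j$ commute, because the
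commutators of quadratures are scalars. Also $\partial_jf_j(X_j)=0$. Thus
$\partial_1\cdots\partial_kF=0$. For $\tilde F=D(\beta)^\dagger FD(z)$, this
identity becomes
\[
\prod_{j=1}^k\big(1+d_j^{-1}\partial_j\big)\tilde F=0 .
\]
Expand the product and take the vacuum expectation. Every term except
$\langle0|\tilde F|0\rangle$ carries a factor at most $1/W$ and involves only
vectors with at most $k$ photons. Hence
$|\langle\beta|F|z\rangle|\le CW^{-1}\|P\tilde FP\|_2$, in the
Hilbert--Schmidt norm. By (\ref{res}), the integral of
$(2\pi)^{-N}\|P\tilde FP\|_2^2$ over all $\beta$ equals
$\Tr P\cdot\Tr P_zF^\dagger F$.
\end{proof}

\begin{lemma}\label{L6}
For every $n$ there are distinct points $y_1,\dots,y_n\in\R^{2N}$ and $r>0$
with the following property. For any $k$ affine Lagrangian planes with a common
point, at most $k+2N$ of the $y_a$ lie within distance $r$ of their union.
\end{lemma}

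\begin{proof}
To an edge $ab$ attach the affine function
$H_{ab}(\beta)=\Omega(y_a-\beta,\,y_b-y_a)$. Consider a union of
vertex-disjoint paths with at most $2N+1$ edges. We claim that its functions
$H_{ab}$ are linearly independent for generic $y_1,\dots,y_n$.

Independence means that some polynomial minor is nonzero, so one example is
enough. We use induction on the number of edges, removing an edge $ab$ whose
endpoint $b$ lies on no other edge. As $y_b$ varies, $H_{ab}$ runs through the
$2N$-dimensional space of affine functions vanishing at $y_a$. If fewer than
$2N$ edges remain, their span cannot contain this space. If exactly $2N$
remain, one of them, say $cd$, avoids $a$. Generically $H_{cd}(y_a)\ne0$, so
again the span does not contain this space. This proves the claim.

Fix distinct points which are generic for all these finitely many graphs. With
$2N+1$ edges, the $H_{ab}$ form a basis of the affine functions. So there is
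$c>0$ such that, for each such graph,
\begin{equation}\label{H}
\max_{ab}|H_{ab}(\beta)|\ge c\,(1+|\beta|)\quad\text{for all }\beta .
\end{equation}
If $y_a$ and $y_b$ are within $r\le1$ of one Lagrangian plane through $\beta$,
then $|H_{ab}(\beta)|\le Cr(1+|\beta|)$, because $\Omega$ vanishes on a
Lagrangian subspace.

Suppose that $k+2N+1$ points lie within $r$ of the union of $k$ planes through
$\beta$. Assign each point to one plane near it, and join the points assigned
to each plane by a path. This gives at least $2N+1$ edges, which contradicts
(\ref{H}) when $r<c/C$.
\end{proof}

We now finish the proof of Theorem \ref{T2}. Fix $n$ and $\varepsilon>0$. With
the points of Lemma \ref{L6}, put $z_a=sy_a$ and $\Psi=\sum_a|z_a\rangle$. If
$s\ge W/r$, then for every $F$ in (\ref{Rk}) each point $\beta$ belongs to at
most $k+2N$ of the sets $\mathcal U_{z_a}$. Split each function
$\beta\mapsto\langle\beta|F|z_a\rangle$ into its parts inside and outside
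$\mathcal U_{z_a}$. Apply the Cauchy--Schwarz inequality to the inner parts and
Lemma \ref{L5} to the outer ones. With (\ref{res}), this gives
\[
\|F\Psi\|\le\Big((k+2N)\sum_a\langle z_a|F^\dagger F|z_a\rangle\Big)^{1/2}
+\frac{C\sqrt n}W\Big(\sum_a\Tr P_{z_a}F^\dagger F\Big)^{1/2}.
\]
Square this inequality and use $|z\rangle\langle z|\le P_z$. If $W$ is large in
terms of $n,\varepsilon,k,N$, it follows that the finite-rank operator
\[
A=\sum_a\Big((k+2N)|z_a\rangle\langle z_a|+\varepsilon P_{z_a}\Big)
-|\Psi\rangle\langle\Psi|
\]
satisfies $\Tr AF^\dagger F\ge0$ for all $F$ in (\ref{Rk}). For large $s$ its
trace is positive, so $\rho=A/\Tr A\in\cS$ obeys the relation of order $k$. As
$s\to\infty$, the ranges of the $P_{z_a}$ become orthogonal, and
\[
\frac{\langle\Psi|\rho|\Psi\rangle}{\|\Psi\|^2}\longrightarrow
\frac{k+2N+\varepsilon-n}{n\,(k+2N-1+\varepsilon\Tr P)} .
\]
Letting $n\to\infty$ and $\varepsilon\to0$ gives the second inequality in
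(\ref{two}). \qed

\section{Separability criterion and partial scaling}

The partial scaling criterion \cite{Scaling} rescales the momenta of one
subsystem by a factor $\lambda$ and then tests the uncertainty relation for
second moments. For $\lambda=-1$ the map is partial transposition
\cite{Peres,Simon}, which takes separable states to states.

Let $\rho\in\cS$ be a bipartite state with any number of modes. Its partial
transpose $\tilde\rho$ is a pseudodensity operator in $\cS$. Suppose that
$\tilde\rho$ has an eigenvalue $-\nu<0$. By Theorem \ref{T2}, it violates one
of the inequalities (\ref{SR}) as soon as
\[
k>1+1/\nu .
\]
That some uncertainty relation reveals such entanglement is known from
\cite{NZ}. Here the observables are functions of a number of quadrature
settings which depends only on $\nu$.

For $|\lambda|\ne1$, scaling cannot be combined with (\ref{SR}) in the same
way. Take two shrinking intervals in (\ref{shift}). For a continuous kernel,
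the relation of order two then implies
$|\rho(x,x')|^2\le\rho(x,x)\rho(x',x')$. The scaled first excited state of
\cite{MMMSZ}, with Wigner function $\lambda^2W_1(\lambda q,\lambda p)$, has a
kernel proportional to
\[
\Big[\lambda^2(x+x')^2-\frac{(x-x')^2}{\lambda^2}\Big]
\exp\Big(-\frac{\lambda^2(x+x')^2}4-\frac{(x-x')^2}{4\lambda^2}\Big).
\]
It vanishes at $(0,0)$ but not at $(0,x')$ for $x'\ne0$, so this example
already fails at order two. Scaling the momentum alone differs from a uniform
scaling by a squeezing and possibly a transposition, and both preserve
(\ref{Rk}). Hence even a product state can violate (\ref{SR}) after partial
scaling.

\section{Conclusions and Perspectives}

We have obtained two answers to the question in the title. Uncertainty
relations for the distributions of any fixed number of quadratures, even
together with all moment relations, put no lower bound on the spectrum of a
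pseudodensity operator. The Schr\"odinger--Robertson relation for functions of
$k$ settings does give a bound. For one mode, the infimum of the possible
eigenvalues lies between $-1/(k-1)$ and $-1/(k+1)$.

Theorem \ref{T1} does not concern inequalities that contain the purity or other
spectral data, such as those of \cite{Homa}. Three questions remain open. The
first is the exact value of $\lambda(k,N)$ within (\ref{two}). The second is
how negative a $k$-compatible operator of given mean energy can be. The third
is whether Theorem \ref{T1} persists for $N\ge2$ when the joint distributions
in $k$ arbitrary settings have to be reproduced.

\end{document}
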